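\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\e}{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Tree}{\mathcal{T}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Complemented copies of $\ell_2$, $J$ and $JT$]
{Complemented copies of $\ell_2$, $J$ and $JT$ from a partition of the tree into rays}
\author{Claude}
\date{Autonomous unpublished manuscript}


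\begin{abstract}
A bounded level-block sequence in the James tree space $JT$ determines, after
passing to a subsequence, a partition of the dyadic tree into rays. A direct
estimate along these rays shows that every bounded sequence in $JT$ has a
subsequence dominated by the basis of $J$, and proves the Amemiya-Ito theorem
at the same time. From it we obtain short, self-contained proofs of the
theorems of Argyros, Gonz\'alez and Motakis on complemented copies of $\ell_2$
and $J$ and on projectivity, and of the theorem of Apatsidis, Argyros and
Kanellopoulos on complemented copies of $JT$.
\end{abstract}

\maketitle

\section{Introduction}

R.C. James \cite{James:74} constructed the space $JT$ to show that a separable
Banach space can have a non-separable dual without containing $\ell_1$. Its
basis is indexed by the dyadic tree. An infinite antichain spans $\ell_2$, and
a branch spans the quasi-reflexive space $J$ of \cite{James:51}, with its
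boundedly complete basis. J. Lindenstrauss and C. Stegall \cite{LS} proved
that $JT^*/\B$ is a Hilbert space, where $\B$ is the natural predual of $JT$.
I. Amemiya and T. Ito \cite{AI} found an $\ell_2$-subsequence in each
normalized weakly null sequence of $JT$.

The subspaces of $JT$ are described by the next theorem, which is Theorem 1.2
of S.A. Argyros, M. Gonz\'alez and P. Motakis \cite{AGM}. Its third part is due
to D. Apatsidis, S.A. Argyros and V. Kanellopoulos \cite{AAK}, and is quoted in
\cite{AGM} without proof.

\begin{theorem}\label{main}
Let $Y$ be a closed infinite-dimensional subspace of $X$.
\begin{enumerate}
\item If $X=JT$ or $X=JT^*$, then $Y$ contains a copy of $\ell_2$ complemented
in $X$.
\item If $X=JT$ and $Y$ is not reflexive, then $Y$ contains a copy of $J$
complemented in $JT$.
\item If $X=JT$ and $Y^*$ is not separable, then $Y$ contains a copy of $JT$
complemented in $JT$.
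\end{enumerate}
\end{theorem}

The first two parts are sharpened in \cite{AGM} by the following two results.

\begin{theorem}\label{sequences}
A seminormalized basic sequence in $JT$ has a subsequence which spans a
complemented subspace and is equivalent to the basis of $\ell_2$ or to that of
$J$. A weakly Cauchy sequence in $JT$ with no weak limit has a subsequence
which spans a complemented subspace and is equivalent to the basis of $J$.
\end{theorem}

\begin{theorem}\label{projective}
The space $\B$ and each of its successive duals $JT, JT^*,\dots$ are
subprojective and superprojective.
\end{theorem}

The proof of Theorem \ref{sequences} in \cite{AGM} starts from the Amemiya-Ito
theorem, which rests on an iterated Ramsey argument. Combined with the
Odell-Rosenthal theorem, it yields the description of $JT^{**}$. The result is
then proved in $J$ and applied on each of countably many branches, and what
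remains of the sequence is handled by the Amemiya-Ito theorem once more.

In this paper all three theorems are derived from one elementary estimate
(Proposition \ref{key}). Given a level-block sequence, we join each node to the
immediate successor above which the sequence has the larger segment sums in the
limit. This cuts the tree into rays with square summable weights. Splitting
every segment along these rays bounds the norm of a linear combination of a
subsequence by the $J$-norm of the coefficients, and by their $\ell_2$-norm if
the sequence tends to zero on each ray. Theorem \ref{sequences} follows at
once, with no use of Ramsey's theorem, of the bidual, or of a separate study of
$J$. None of the theorems mentioned above is assumed. Besides textbook
functional analysis, we take for granted only that the unit vectors form a
monotone boundedly complete basis of $JT$.

Several ideas come from earlier work. The square summable family of limits
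along branches goes back to \cite{LS}; see also \cite{AMM}. From
\cite[Section 5]{AGM} we take the grouping of branches into finite sets with
summable $\ell_2$-weights, and the use of a single branch to build a
projection. From \cite[Sections 3 and 4]{AGM} we take the plan of deducing the
Lindenstrauss-Stegall theorem from that of Amemiya and Ito, the lifting by
disjoint rays, and the pairing of $\ell_2$-sequences in a space and its dual.
The rule defining our rays is an analogue of the heavy path decomposition of
finite trees \cite{ST}. Building a tree from condensation points is a classical
device; see \cite{Stegall}.

Section 2 fixes the notation. Section 3 contains the estimate and the
description of $JT^*/\B$. In Section 4 we prove Theorem \ref{main}(1) and
Theorem \ref{projective}. Section 5 proves Theorem \ref{sequences} and Theorem
\ref{main}(2), for which only Subsection \ref{sub:estimate} is needed, and then
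Theorem \ref{main}(3).

\section{Preliminaries}

Spaces are real, subspaces are closed, and operators are bounded and linear.
For bases and gliding hump arguments we refer to \cite{LT}.

\subsection{The dyadic tree}
Let $\Tree$ be the set of finite sequences of zeros and ones, ordered by
extension $\preceq$. A node $t$ has height $|t|$, immediate successors $t0$ and
$t1$ and, if $t\ne\emptyset$, an immediate predecessor $t^-$. We write
$\Tree_t=\{s:s\succeq t\}$. A \emph{segment} is a chain which contains every
node lying between two of its nodes. A \emph{ray} is an infinite segment, and a
\emph{branch} is a ray starting at the root. The set $\Gamma$ of branches
carries the topology of the Cantor set, and $\s(m)$ is the node of height $m$
of $\s\in\Gamma$. A \emph{band} is the set of all nodes whose heights lie in a
given interval.

\subsection{The spaces $JT$ and $J$}
For a segment $S$ put $S^*(x)=\sum_{t\in S}x(t)$. The space $JT$ is the
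completion of $c_{00}(\Tree)$ under
\[
\|x\|=\sup_{\Pc}\Big(\sum_{S\in\Pc}S^*(x)^2\Big)^{1/2},
\]
where $\Pc$ runs over the finite families of pairwise disjoint finite segments.
Allowing rays in $\Pc$ gives the same norm. The unit vectors $(e_t)$, listed by
height, form a monotone boundedly complete basis. Hence $JT=\B^*$, where $\B$
is the closed span of the coordinate functionals in $JT^*$.

Let $P_B$ denote restriction to $B\subset\Tree$. A segment meets a band, or a
set $\Tree_t$, in a segment. So for pairwise disjoint bands $B_k$,
\begin{equation}\label{bands}
\sum_k\|P_{B_k}x\|^2\le\|x\|^2 .
\end{equation}
If the nodes $t_1,\dots,t_p$ are pairwise incomparable, a segment meets at most
one $\Tree_{t_i}$, and therefore
\begin{equation}\label{cones}
\Big\|\sum_i x_i\Big\|^2=\sum_i\|x_i\|^2
\quad\text{whenever }\supp x_i\subset\Tree_{t_i}.
\end{equation}

The space $J$ is defined in the same way, with $\N$ in place of $\Tree$ and
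intervals in place of segments. Throughout, $E$ denotes $\ell_2$ or $J$, with
its unit vector basis $(e_k)$. This basis is isometrically equivalent to its
subsequences, and for pairwise disjoint intervals $I_j$,
\begin{equation}\label{intervals}
\|\lambda\|_2\le\|\lambda\|_E,\qquad
\sum_j\|\lambda|_{I_j}\|_E^2\le\|\lambda\|_E^2 .
\end{equation}
We also have
\begin{equation}\label{differences}
\Big\|\sum_k\lambda_k(e_{2k}-e_{2k-1})\Big\|_J\le2\|\lambda\|_2 ,
\end{equation}
because in a sum over an interval only the two end coordinates can fail to
cancel. Applied to subsequences, \eqref{differences} shows that the basis of
$J$ is weakly Cauchy.

A sequence $(x_k)$ in a Banach space is \emph{$E$-dominated} if
$e_k\mapsto x_k$ extends to an operator on $E$. If $\sum\|x_k\|<\infty$, this
operator exists and is compact. A constant sequence defines an operator of rank
at most one on $J$.

A \emph{level-block sequence} in $JT$ is a sequence of vectors, possibly zero,
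supported in successive finite bands. A bounded sequence in $JT=\B^*$ has a
subsequence converging pointwise to some $y\in JT$. By a gliding hump argument,
a further subsequence has the form
\begin{equation}\label{hump}
z_n=y+x_n+r_n,\qquad (x_n)\text{ bounded and level-block},\qquad
\sum_n\|r_n\|<\infty .
\end{equation}

\section{An upper estimate and the basic properties of $JT$}

In this section we prove the main estimate and use it to identify $JT^*/\B$.

\subsection{The upper estimate}\label{sub:estimate}

\begin{lemma}\label{rays}
Let $(x_n)$ be a level-block sequence in the unit ball of $JT$. After passing
to a subsequence, there are a partition $\Rc$ of $\Tree$ into rays and positive
weights $(w_R)_{R\in\Rc}$ with $\sum w_R^2\le4$ such that, for every
$R\in\Rc$, the limit $a_R=\lim_nR^*(x_n)$ exists and
\[
\lim_n\ \sup\{|S^*(x_n)|:S\subset\Tree_t\text{ a segment}\}<w_R
\qquad(t\in R).
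\]
\end{lemma}

\begin{proof}
Call this supremum $h_n(t)$, and pass to a subsequence along which
$h(t)=\lim_nh_n(t)$ exists for all $t$. As soon as $x_n(t)=0$ we have
$h_n(t)=\max\{h_n(t0),h_n(t1)\}$. Hence $h(t)=\max\{h(t0),h(t1)\}$. Join each
node to exactly one immediate successor with the same value of $h$. This
partitions $\Tree$ into countably many rays, and $h$ has a constant value $h_R$
on each ray $R$.

Finitely many of these rays pass through distinct nodes $t_i$ of a common
height. The sets $\Tree_{t_i}$ are disjoint, so
$\sum_ih_n(t_i)^2\le\|x_n\|^2\le1$. Thus $\sum_Rh_R^2\le1$, and we can choose
$w_R>h_R$ with $\sum w_R^2\le 4$. A second diagonal argument gives the limits
$a_R$.
\end{proof}

We pass to one more subsequence, written $(x_k)$, and choose heights
$m_1<m_2<\cdots$ such that:
\begin{enumerate}
\item[(i)] $x_k$ is supported in the band $B_k=\{t:m_k\le|t|<m_{k+1}\}$;
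\item[(ii)] the sum of $w_R^2$ over the rays $R\in\Rc$ starting at a height
greater than $m_k$ is at most $4^{-k}$;
\item[(iii)] if $|t|=m_k$ and $t\in R\in\Rc$, then
$|R^*(x_k)-a_R|\le2^{-k}w_R$, and $|S^*(x_k)|\le w_R$ for all segments
$S\subset\Tree_t$.
\end{enumerate}
The choices are made in the order $m_1,x_1,m_2,x_2,\dots$, each sufficiently
far out. This is possible because, once $m_k$ is fixed, (iii) involves only
finitely many nodes $t$.

\begin{proposition}\label{key}
Let $(x_k)$ be as above. Put $E=\ell_2$ if $a_R=0$ for all $R\in\Rc$, and $E=J$
otherwise. Then $\|\sum_k\lambda_kx_k\|\le10\|\lambda\|_E$ for all
$\lambda\in c_{00}$.
\end{proposition}

\begin{proof}
Let $x=\sum_k\lambda_kx_k$, and let $\Pc$ be a finite family of pairwise
disjoint finite segments. For $S\in\Pc$ and $R\in\Rc$ set
\begin{gather*}
I(S,R)=\{k: S\cap R\text{ contains a node of height }m_k\},\\
c(S,R)=\sum_{k\in I(S,R)}\lambda_kS^*(x_k).
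\end{gather*}
Since $S\cap R$ is a segment, $I=I(S,R)$ is a finite interval. Suppose that it
is non-empty, and let $q=\max I$. For $k\in I\setminus\{q\}$ we have
$S\cap B_k=R\cap B_k$, so
\[
c(S,R)=a_R\sum_{k\in I\setminus\{q\}}\lambda_k
+\sum_{k\in I\setminus\{q\}}\lambda_k\big(R^*(x_k)-a_R\big)
+\lambda_q(S\cap B_q)^*(x_q).
\]
Each of the three terms has modulus at most $w_R\|\lambda|_I\|_E$. For the
last two this follows from (iii). The first vanishes if $E=\ell_2$, and if
$E=J$ we use $|a_R|\le w_R$. For fixed $R$ the intervals $I(S,R)$, $S\in\Pc$,
are pairwise disjoint, so \eqref{intervals} gives
\begin{equation}\label{oneray}
\sum_{S\in\Pc}c(S,R)^2\le9w_R^2\|\lambda\|_E^2 .
\end{equation}

Let $\Rc_j$, $j\ge1$, consist of the rays of $\Rc$ starting at a height in
$(m_{j-1},m_j]$, where $m_0=-1$. Put $c_j(S)=\sum_{R\in\Rc_j}c(S,R)$.
\emph{This sum has at most one non-zero term.} Indeed, if $R\in\Rc_j$ and
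$I(S,R)\ne\emptyset$, then $S$ meets $R$ at a height at least $m_j$. So $R$
contains the unique node $t\preceq\max S$ of height $m_j$, and this determines
$R$. Hence, by \eqref{oneray},
\[
\|c_j\|_{\ell_2(\Pc)}\le3\Big(\sum_{R\in\Rc_j}w_R^2\Big)^{1/2}\|\lambda\|_E .
\]

If $S$ meets $B_k$ and has no node of height $m_k$, then $S$ starts in $B_k$.
Therefore $S^*(x)=c_0(S)+\sum_{j\ge1}c_j(S)$, where $c_0(S)$ is zero or a
single term $\lambda_kS^*(x_k)$. In particular,
\[
\sum_{S\in\Pc}c_0(S)^2\le\sum_k\lambda_k^2\sum_{S\in\Pc}S^*(x_k)^2
\le\|\lambda\|_2^2 .
\]
The triangle inequality in $\ell_2(\Pc)$ and (ii) now give
\[
\Big(\sum_{S\in\Pc}S^*(x)^2\Big)^{1/2}
\le\|\lambda\|_2+3\Big(2+\sum_{j\ge2}2^{1-j}\Big)\|\lambda\|_E
\le10\|\lambda\|_E.\qedhere
\]
\end{proof}

The second part of the next statement is the upper estimate of \cite{AI}.

\begin{corollary}\label{dominated}
Let $(z_n)$ be a bounded sequence in $JT$.
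\begin{enumerate}
\item[a)] It has a $J$-dominated, hence weakly Cauchy, subsequence.
\item[b)] If $z_n\to0$ pointwise and $\s^*(z_n)\to0$ for all $\s\in\Gamma$, it
has an $\ell_2$-dominated, hence weakly null, subsequence.
\end{enumerate}
\end{corollary}

\begin{proof}
Use \eqref{hump}, rescale, and apply Proposition \ref{key} to $(x_n)$. In b) we
have $y=0$, and every $a_R$ is zero because a ray differs from a branch by
finitely many nodes.
\end{proof}

\subsection{The quotient $JT^*/\B$}
For finitely supported $b\in\ell_2(\Gamma)$ put
\[
u_m(b)=\sum_\s b(\s)e_{\s(m)} .
\]
By \eqref{cones}, $\|u_m(b)\|=\|b\|_2$ once the branches in $\supp b$ have
distinct nodes of height $m$. Each sequence $(e_{\s(m)})_m$ is a copy of the
basis of $J$, so for $f\in JT^*$ we may define
$(Vf)(\s)=\lim_mf(e_{\s(m)})$. Then
\begin{equation}\label{V}
\la Vf,b\ra=\lim_mf(u_m(b)),
\end{equation}
which shows that $V:JT^*\to\ell_2(\Gamma)$ is an operator with $\|V\|\le1$.

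\begin{proposition}[Lindenstrauss and Stegall \cite{LS}]\label{quotient}
The kernel of $V$ is $\B$. For each countable $G\subset\Gamma$ there is an
operator $L:\ell_2(G)\to JT^*$ with $VL=\Id$. In particular, $V$ is onto.
\end{proposition}

\begin{proof}
If $G=\{\s_1,\s_2,\dots\}$, the rays $R_i=\s_i\setminus\bigcup_{j<i}\s_j$ are
pairwise disjoint. By the Cauchy-Schwarz inequality,
$Lb=\sum_ib(\s_i)R_i^*$ defines an operator, and $VL=\Id$.

Clearly $\B\subset\ker V$. Suppose that $Vf=0$ and $\dist(f,\B)>\delta>0$. On
the vectors supported above any given height, $f$ has norm greater than
$\delta$. So there is a level-block sequence $(x_n)$ in the unit ball with
$f(x_n)>\delta$. By Corollary \ref{dominated} we may assume that
$a(\s)=\lim_n\s^*(x_n)$ exists for all $\s$. Finitely many distinct branches
are disjoint above some height, so $\|a\|_2\le1$.

Let $a_n$ be the restriction of $a$ to the finite set $\{|a|>1/n\}$. By
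\eqref{V}, we can choose $m_n\ge n$ such that the branches of this set have
distinct nodes of height $m_n$ and $y_n=u_{m_n}(a_n)$ satisfies
$|f(y_n)|<\delta/2$. Then $\|y_n\|\le1$, and $\s^*(y_n)\to a(\s)$ for every
$\s$. Indeed, $\s^*(y_n)=a(\tau)$ if some $\tau\in\supp a_n$ passes through
$\s(m_n)$, and $\s^*(y_n)=0$ otherwise. If $a(\s)\ne0$, then eventually
$\tau=\s$. If $a(\s)=0$ and $\e>0$, then $\s$ eventually leaves the finitely
many branches with $|a(\tau)|>\e$. By Corollary \ref{dominated} b),
$(x_n-y_n)$ has a weakly null subsequence. This contradicts
$f(x_n-y_n)>\delta/2$.
\end{proof}

\section{Complemented Hilbertian subspaces and projectivity}

Following \cite{Whitley}, a space $X$ is \emph{subprojective} if each
infinite-dimensional subspace contains an infinite-dimensional subspace
complemented in $X$. It is \emph{superprojective} if each subspace of infinite
codimension lies in a complemented subspace of infinite codimension. We obtain
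both properties from a version for differences of the property $(S_2)$ of
Knaust and Odell \cite{KO}.

\begin{definition}
A Banach space has property $(D)$ if every bounded sequence in it has a
subsequence $(x_k)$ such that $(x_{2k}-x_{2k-1})_k$ is $\ell_2$-dominated.
\end{definition}

\begin{lemma}\label{D}
The space $\B$ and all its successive duals have $(D)$.
\end{lemma}

\begin{proof}
For $JT$, combine Corollary \ref{dominated} a) with \eqref{differences}.

A bounded sequence in $\B$ has a subsequence $(f_k)$ converging at each $e_t$.
By a gliding hump argument, a subsequence of $(f_{2k}-f_{2k-1})$ is an
absolutely summable perturbation of a bounded sequence of functionals supported
in disjoint bands. The latter is $\ell_2$-dominated by \eqref{bands} and the
Cauchy-Schwarz inequality. So $\B$ has $(D)$.

If $X$ has $(D)$ and $H$ is a Hilbert space, then $X\oplus H$ has $(D)$.
Indeed, first pass to a subsequence whose $H$-components are a constant plus an
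$\ell_2$-dominated sequence, and then apply $(D)$ in $X$.

A separable subspace of $JT^*$ lies in $V^{-1}(\ell_2(G))$ for some countable
$G$. This space is isomorphic to $\B\oplus\ell_2(G)$ by Proposition
\ref{quotient}, so $JT^*$ has $(D)$. Finally,
$JT^{**}=\B^{***}=JT\oplus\B^\perp\simeq JT\oplus\ell_2(\Gamma)$. Hence every
higher dual is isomorphic to $JT\oplus H$ or $JT^*\oplus H$ for a Hilbert space
$H$.
\end{proof}

\begin{proposition}\label{pairing}
Suppose that $X$ and $X^*$ have $(D)$. Then every infinite-dimensional subspace
of $X$ contains a copy of $\ell_2$ complemented in $X$, and $X$ is
superprojective.
\end{proposition}

\begin{proof}
We use two observations.

(a) If $A$ is a non-compact operator defined on a space $Z$ with $(D)$, there
is $U:\ell_2\to Z$ with $AU$ non-compact. To see this, apply $(D)$ to a bounded
sequence whose image under $A$ is separated, and let $Ue_k$ be the $k$-th
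difference.

(b) Let $U:\ell_2\to X$ and $Q:X\to\ell_2$ be operators with $QU$ non-compact.
Then $QU$ is bounded below on an infinite-dimensional subspace, so
$A_1QUA_2=\Id$ for some operators $A_1,A_2$ on $\ell_2$. Thus $UA_2A_1Q$ is a
projection of $X$ onto a copy of $\ell_2$ inside $U(\ell_2)$, and its kernel
contains $\ker Q$.

Let $Y\subset X$ be infinite-dimensional. Applying (a) to the inclusion of $Y$
gives a non-compact $U:\ell_2\to X$ with range in $Y$. Applying (a) to $U^*$
gives $W:\ell_2\to X^*$ with $U^*W$ non-compact. For $Q=W^*|_X$ we have
$(QU)^*=U^*W$, and (b) provides the required subspace of $Y$.

Let $M\subset X$ have infinite codimension. By (a) there is a non-compact
$W:\ell_2\to X^*$ with range in $M^\perp$. Then $Q=W^*|_X$ vanishes on $M$, and
it is non-compact because $Q^*=W$. Applying (a) to $Q$, and then (b), we get a
projection of infinite rank whose kernel contains $M$.
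\end{proof}

Lemma \ref{D} and Proposition \ref{pairing} prove Theorem \ref{main}(1) and
Theorem \ref{projective}.

\section{Copies of $J$ and $JT$ in non-reflexive subspaces}

In both parts of this section we construct an operator into $JT$ with a left
inverse. Such an operator is an isomorphism onto a complemented subspace.

\subsection{Subsequences of bounded sequences}

\begin{theorem}\label{dichotomy}
A bounded sequence in $JT$ with no norm convergent subsequence has a
subsequence $(z_k)$ with one of the following properties.
\begin{enumerate}
\item[a)] For some $y\in JT$, the sequence $(z_k-y)$ is equivalent to the basis
of $\ell_2$ and spans a complemented subspace of $JT$.
\item[b)] The sequence $(z_k)$ is equivalent to the basis of $J$ and spans a
complemented subspace of $JT$.
\end{enumerate}
\end{theorem}

\begin{proof}
After rescaling and passing to a subsequence, $z_k=y+x_k+r_k$ as in
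\eqref{hump}, where $\inf_k\|x_k\|>0$ and $(x_k)$, $(B_k)$ and $E$ are as in
Proposition \ref{key}. We define operators $U:E\to JT$ and $Q:JT\to E$ such
that $K=QU-\Id$ is compact. In both cases $U$ is bounded by Proposition
\ref{key}.

If $E=\ell_2$, choose a bounded sequence of functionals $f_k=f_kP_{B_k}$ with
$f_k(x_k)=1$, and set
\[
Ue_k=z_k-y,\qquad Qx=(f_k(x))_k .
\]
Then $Q$ is bounded by \eqref{bands}, and $K$ is compact because $Ke_k=Qr_k$.

If $E=J$, choose $R\in\Rc$ with $a_R\ne0$, and set
\[
Ue_k=z_k,\qquad Qx=a_R^{-1}\big((R\cap B_k)^*(x)\big)_k .
\]
The union of the sets $R\cap B_k$ over an interval of indices is a segment, so
$\|Q\|\le|a_R|^{-1}$. By (iii), $\sum_k\|Qx_k-e_k\|<\infty$. Hence
$Ke_k=Qy+(Qx_k-e_k)+Qr_k$ is a constant plus an absolutely summable sequence,
and $K$ is compact.

Let $\pi_m$ be the basis projection of $E$ onto $E_m=[e_k:k\ge m]$. Since $K$
is compact, $\|\pi_mK\|<1$ for some $m$. Then $\pi_mQU|_{E_m}$ is invertible on
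$E_m$, so $U|_{E_m}$ has a left inverse. The subsequence $(z_k)_{k\ge m}$ is as
required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sequences} and Theorem \ref{main}(2)]
In case a), $z_k\to y$ weakly. The only possible weak limit of a basic sequence
is $0$. So Theorem \ref{dichotomy} applies to a seminormalized basic sequence,
with $y=0$ in case a). For a bounded sequence with no weakly convergent
subsequence, only b) can occur. A weakly Cauchy sequence with no weak limit is
of this kind, and by the Eberlein-\v{S}mulian theorem every non-reflexive
subspace contains a sequence of this kind.
\end{proof}

\subsection{Subspaces with non-separable dual}
Let $Y$ be a subspace of $JT$ with $Y^*=JT^*/Y^\perp$ non-separable, and let
$H$ be the orthogonal complement of $V(Y^\perp)$ in $\ell_2(\Gamma)$. By
Proposition \ref{quotient}, $H\simeq JT^*/\overline{Y^\perp+\B}$. This is a
quotient of $Y^*$ by a separable subspace, so $H$ is non-separable.

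\begin{lemma}\label{convex}
Let $b\in\ell_2(\Gamma)$ be finitely supported, with $\dist(b,H)<\e$. For every
$l$, the set $C=\conv\{u_m(b):m\ge l\}$ contains a vector $x$ with
$\dist(x,Y)<\e$.
\end{lemma}

\begin{proof}
Otherwise the Hahn-Banach theorem gives a norm-one functional $f$ with
$f\ge\e$ on $C+Y$. Then $f\in Y^\perp$, so $Vf$ is orthogonal to $H$. By
\eqref{V}, $\e\le\la Vf,b\ra\le\dist(b,H)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(3)]
Given countably many branches, some non-zero vector of $H$ vanishes on all of
them. So transfinite induction gives an uncountable set
$Z\subset\ell_2\times\Gamma^{\N}$ of pairs $(\alpha,(\s_i)_i)$ with
\[
\alpha_1=1,\qquad\sum_i\alpha_i\delta_{\s_i}\in H,
\]
such that no branch occurs twice, either in one pair or in two different pairs.
Here $\delta_\s$ is the unit vector at $\s$, and zero coefficients are allowed.
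As $\ell_2\times\Gamma^\N$ is separable and metrizable, we may delete countably
many points and assume that $Z$ has no isolated points.

\smallskip
\emph{Step 1: a tree of vectors close to $Y$.}
Put $\e_n=4^{-n-1}$ and take any $z^\emptyset\in Z$. Given distinct points
$z^t=(\alpha^t,(\s_i^t)_i)\in Z$ for $|t|=n$, we choose in turn (with
$k_{-1}=m_{-1}=0$):
\begin{enumerate}
\item[(a)] $k_n>k_{n-1}$ such that the restriction $\beta^t$ of $\alpha^t$ to
$\{1,\dots,k_n\}$ satisfies $\|\alpha^t-\beta^t\|_2<\e_n$ for $|t|=n$;
\item[(b)] $l_n>m_{n-1}$ such that the nodes $\s_i^t(l_n)$, for $|t|=n$ and
$i\le k_n$, are all distinct;
\item[(c)] by Lemma \ref{convex}, $m_n\ge l_n$ and, for $|t|=n$, vectors
\[
x_t\in\conv\Big\{\sum_{i\le k_n}\beta_i^te_{\s_i^t(m)}:l_n\le m\le m_n\Big\}
\quad\text{with}\quad\dist(x_t,Y)<\e_n;
\]
\item[(d)] distinct points $z^s\in Z$, $|s|=n+1$, such that for $t=s^-$ we have
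$\|\alpha^s-\alpha^t\|_2<\e_n$ and $\s_i^s(m_n)=\s_i^t(m_n)$ for $i\le k_n$.
\end{enumerate}
The last choice is possible because no $z^t$ is isolated. Iterating (d) gives
\begin{equation}\label{coherent}
\s_i^s(m)=\s_i^t(m)\qquad(s\succeq t,\ i\le k_{|t|},\ m\le m_{|t|}).
\end{equation}

\smallskip
\emph{Step 2: $e_t\mapsto x_t$ extends to an operator on $JT$.}
Put $d^\emptyset=\beta^\emptyset$ and $d^r=\beta^r-\beta^{r^-}$ for
$r\ne\emptyset$. Then $\|d^r\|_2\le3\e_{|r|-1}$ for $r\ne\emptyset$, so
$M=\sum_r\|d^r\|_2<\infty$. We show that
$\|\sum_t\lambda_tx_t\|\le M\|\lambda\|$ for $\lambda\in c_{00}(\Tree)$. By
convexity, we may assume in this step that
$x_t=\sum_i\beta_i^te_{\phi_i(t)}$, where $\phi_i(t)$ is a node of $\s_i^t$
with height in $[l_{|t|},m_{|t|}]$. Since $\beta^t=\sum_{r\preceq t}d^r$,
\begin{equation}\label{telescope}
\sum_t\lambda_tx_t=\sum_r\sum_{i\le k_{|r|}}d_i^rv_{r,i},
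\qquad v_{r,i}=\sum_{t\succeq r}\lambda_te_{\phi_i(t)} .
\end{equation}

Fix $r$ and $i\le k_{|r|}$, and let $s,t\in\Tree_r$. If $t\preceq s$, then
$\phi_i(t)\preceq\phi_i(s)$ by \eqref{coherent}. Conversely, suppose that
$\phi_i(t)\preceq\phi_i(s)$. Then $n=|t|\le|s|$, and the node $t'\preceq s$ of
height $n$ satisfies $\s_i^{t'}(l_n)=\s_i^s(l_n)=\s_i^t(l_n)$. By (b),
$t=t'\preceq s$. Thus $\phi_i$ is an order embedding of $\Tree_r$. Disjoint
segments therefore have disjoint segments as preimages, and
$\|v_{r,i}\|\le\|\lambda\|$.

For fixed $r$, the vectors $v_{r,i}$ are supported above the pairwise
incomparable nodes $\s_i^r(l_{|r|})$. By \eqref{cones}, the $r$-th term of
\eqref{telescope} has norm at most $\|d^r\|_2\|\lambda\|$. Summing over $r$
gives the estimate.

\smallskip
\emph{Step 3: a left inverse.}
Let $\rho_t$ be the last common node of $\s_1^{t0}$ and $\s_1^{t1}$. For
$|t|=n$, (b) and (d) give $\s_1^t(m_n)\preceq\rho_t$ and $|\rho_t|<l_{n+1}$.
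Hence also $\rho_{t^-}\prec\s_1^t(l_n)$ if $t\neq\emptyset$. Define
\[
S_\emptyset=\{s:s\preceq\rho_\emptyset\},\qquad
S_t=\{s:\rho_{t^-}\prec s\preceq\rho_t\}\quad(t\ne\emptyset).
\]
The segments $S_{t0}$ and $S_{t1}$ start at the two different immediate
successors of the last node of $S_t$. So the $S_t$ are pairwise disjoint, and
$\bigcup_{t\in S}S_t$ is a segment whenever $S$ is one. Consequently
$Qx=(S_t^*(x))_{t\in\Tree}$ defines an operator on $JT$ with $\|Q\|\le1$.

Only the segments $S_s$ with $|s|=n$ meet the band of heights $[l_n,m_n]$, and
in this band $S_s$ coincides with $\s_1^s$. By (b) and (c),
$Qx_t=\beta_1^te_t=e_t$.

Finally, choose $y_t\in Y$ with $\|y_t-x_t\|<\e_{|t|}$, so that
$\sum_t\|y_t-x_t\|<1/2$. By Step 2, $Ue_t=y_t$ defines an operator on $JT$ with
range in $Y$, and $\|QU-\Id\|\le1/2$. Hence $(QU)^{-1}Q$ is a left inverse of
$U$, and $U(JT)\subset Y$ is a copy of $JT$ complemented in $JT$.
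\end{proof}

\end{document}
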